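\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{observation}[thm]{Observation}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\xF}{\mathbb{F}}
\newcommand{\fM}{\mathfrak{M}}
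\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Opd}{\mathsf{Opd}}
\newcommand{\POpd}{\mathsf{POpd}}
\newcommand{\AnMnd}{\mathsf{AnMnd}}
\newcommand{\Span}{\mathsf{Span}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\Cart}{\mathsf{Cart}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Ops}{\mathsf{Ops}}
\newcommand{\LCat}{\widehat{\mathsf{Cat}}_{\infty}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\xint}{\mathrm{int}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator*{\colim}{colim}

\title[Analytic monads and $\infty$-operads via natural operations]{Analytic monads and $\infty$-operads\\ via natural operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

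\begin{abstract}
  We give a short proof of Haugseng's theorem that pinned
  $\infty$-operads, in Lurie's model, are equivalent to analytic
  monads. The $\infty$-operad of an analytic monad consists of those
  natural operations on its algebras that are cartesian on free
  algebras. It is thus a suboperad of an endomorphism $\infty$-operad,
  from which it inherits both its coherence data and a universal
  property. The proof uses no Lawvere theories, spans, envelopes or
  trees.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An $\infty$-operad describes a kind of algebraic structure through its
operations, while a monad does so through its free algebras.
Haugseng~\cite{Hau} proved that these descriptions are equivalent for
the $\infty$-operads of Lurie~\cite{HA} and the \emph{analytic monads}
of Gepner, Haugseng and Kock~\cite{GHK}. The purpose of this paper is
to give a simpler proof of his theorem, in which the $\infty$-operad
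is read off directly from the forgetful functor on algebras.

The idea is already visible for a one-coloured operad $\cO$ in
sets. Its monad is
\[ A \mapsto \coprod_{n \geq 0} \cO(n) \times_{\Sigma_{n}} A^{n}, \]
an analytic functor in the sense of Joyal~\cite{Joyal}. To recover
$\cO$, we might consider all maps $M^{n} \to M$ that are natural in the
$\cO$-algebra $M$. These do form an operad, but it is too large: it
contains every term in $n$ variables, including terms like
$(a,b) \mapsto a^{2}$ for commutative monoids, which repeat or omit a
variable. The operad $\cO$ is the suboperad of terms in which each
variable occurs exactly once. We will see that over the
$\infty$-category $\cS$ of spaces this condition has a very simple
intrinsic formulation.

To state the theorem, recall that a monad on $\Fun(X,\cS)$, for a
space $X$, is \emph{analytic} if it preserves sifted colimits and
weakly contractible limits and its unit and multiplication are
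cartesian transformations. A \emph{pinned $\infty$-operad} is an
$\infty$-operad $\cO$ with a $\pi_{0}$-surjective map $p$ from a space
$X$ to its space of colours. Evaluating algebras at these colours
gives a functor
\begin{equation}\label{eq:forget}
  \Alg_{\cO}(\cS) \to \Fun(X,\cS).
\end{equation}

\begin{thmA}[{\cite[Theorem A]{Hau}}]\label{thm:main}
  For every pinned $\infty$-operad the functor \eqref{eq:forget} is
  monadic, and its monad is analytic. This construction is an
  equivalence
  \[ \fM \colon \POpd \isoto \AnMnd \]
  from the $\infty$-category of pinned $\infty$-operads to that of
  analytic monads.
\end{thmA}

The proof in \cite{Hau} first establishes a monad--theory
correspondence for many-sorted Lawvere theories. It then uses the
terminal analytic monad to embed $\AnMnd$ in the theories over the
$(2,1)$-category $\Span(\xF)$ of spans of finite sets. The theories in
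the image are recognized as $\infty$-operads over $\Span(\xF)$ by means
of a factorization system on Kleisli $\infty$-categories due to Chu
and Haugseng~\cite{CH}. Finally, a comparison theorem of Barkan,
Haugseng and Steinebrunner~\cite{BHS} leads back to Lurie's
definition. An earlier, indirect, connection between the two notions
passes through dendroidal Segal spaces \cite{GHK,HM}. More recently,
Zetto~\cite{Zetto} has used symmetric monoidal envelopes to identify
pinned $\infty$-operads with a different class of monads, namely the
colimit-preserving symmetric monoidal monads on presheaves on
$\coprod_{n} X^{n}_{h\Sigma_{n}}$. He also reports unpublished work of
Brantner and Heuts that treats the one-coloured case of this comparison
using analytic monads; we have not seen that work.

We use none of these results. Instead, let $T$ be an analytic monad on
$\Fun(X,\cS)$, with free--forgetful adjunction $F \dashv U$, and let
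$U_{x} \colon \Alg(T) \to \cS$ be evaluation at $x \in X$. We call a
natural transformation
\[ \phi \colon U_{x_{1}} \times \cdots \times U_{x_{n}} \to U_{y} \]
\emph{multilinear} if $\phi F$ is cartesian. Products and composites
of cartesian transformations are cartesian, so the multilinear
transformations form a suboperad $\cO_{T}$ of the cartesian
$\infty$-operad $\Fun(\Alg(T),\cS)^{\times}$. It is pinned by the map
$u \colon x \mapsto U_{x}$, and we prove:

\begin{thmA}\label{thm:univ}
  For an analytic monad $T$ there is an equivalence
  \[ \Map_{\AnMnd}(\fM(\cO,q), T) \simeq
    \Map_{\POpd}((\cO,q), (\cO_{T},u)), \]
  natural in the pinned $\infty$-operad $(\cO,q)$. A morphism on one
  side is invertible if and only if the corresponding morphism on the
  other side is invertible.
\end{thmA}

This says that $\fM$ has a right adjoint with invertible unit and
counit, so it implies Theorem~\ref{thm:main}. Since $\cO_{T}$ is cut
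out of an existing $\infty$-operad by a condition, there is no
coherence data to construct, and its functoriality in $T$ comes for
free from the universal property. Apart from general $\infty$-category
theory, the only results we quote are the inert--active factorization
system, the description of algebras in a cartesian $\infty$-operad,
and the monadicity theorem, all from \cite{HA}. The other theorems of
\cite{Hau}, on Lawvere theories and complete dendroidal Segal spaces,
are not needed and are not reproved here.

Several of the ingredients have a history. Theorem~\ref{thm:univ} is
an operadic form of Lawvere's adjunction between structure and
semantics~\cite{Lawvere}. The operad of \emph{all} natural operations
on a functor was studied for ordinary categories by Drummond-Cole,
Hirsh and Lejay~\cite{DHL}, who show that in sets it does not recover
an operad from its algebras. Multilinear operations are a form of the
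generic elements of Joyal~\cite{Joyal} and Weber~\cite{Weber}, and
they play the role of the analytic operations of Szawiel and
Zawadowski~\cite{SzZ} and of the active morphisms in \cite{CH,Hau}.
Our description of analytic functors is a variant of that in
\cite{GHK}, and the results of \S\ref{sec:opdtomnd} on free algebras
are known from \cite{HA,CH}; we include proofs of both. Our
contribution is to realize the inverse of $\fM$ as a suboperad of
natural operations, and the resulting proof of
Theorem~\ref{thm:main}.

\subsubsection*{Overview}
In \S\ref{sec:analytic} we describe analytic functors as colimits of
monomials, recall the definition of $\AnMnd$, and introduce
multilinear operations. In \S\ref{sec:opdtomnd} we compute the monad
of a pinned $\infty$-operad and construct the functor $\fM$. In
\S\ref{sec:mndtoopd} we define $\cO_{T}$ and prove
Theorems~\ref{thm:univ} and~\ref{thm:main}.

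\subsubsection*{Notation}
\begin{itemize}
\item For a space $X$ we abbreviate $\Fun(X,\cS)$ to $\cS^{X}$. Under
  the equivalence $\cS^{X} \simeq \cS_{/X}$, the colimit functor
  takes a space over $X$ to its total space.
\item If $U$ is a functor with values in $\cS^{X}$, or a
  transformation between such functors, then $U_{x} := \ev_{x}U$.
\item Juxtaposition denotes composition of functors and whiskering,
  while $\circ$ denotes composition of natural transformations.
\item We write $\cC^{\simeq}$ for the underlying $\infty$-groupoid of
  $\cC$, and identify an $\infty$-groupoid with its opposite.
\end{itemize}

\section{Analytic monads and natural operations}\label{sec:analytic}

This section contains everything we need on the side of monads. After
some remarks on cartesian transformations in \S\ref{sec:cart}, we
show in \S\ref{sec:monomials} that an analytic functor is the colimit
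of the monomials with a cartesian map to it. We recall the
$\infty$-category of analytic monads in \S\ref{sec:anmnd} and discuss
operations on their algebras in \S\ref{sec:natops}.

\subsection{Cartesian transformations}\label{sec:cart}

A natural transformation is \emph{cartesian} if each of its naturality
squares is a pullback. For functors with values in $\cS^{Y}$ this can
be tested at each point of $Y$, so we may concentrate on functors to
$\cS$.

\begin{observation}\label{obs:cart}
  The following are immediate from the standard properties of
  pullbacks.
  \begin{enumerate}[(a)]
  \item Equivalences are cartesian. If $\chi$ is cartesian, then
    $\chi \circ \psi$ is cartesian if and only if $\psi$ is.
  \item Cartesian transformations are stable under finite products,
    base change, and precomposition with any functor.
  \item For functors on an $\infty$-category with a terminal object
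    $*$, a cartesian transformation is an equivalence if and only if
    its component at $*$ is.
  \end{enumerate}
\end{observation}

\begin{lemma}\label{lem:colim}
  Let $H \simeq \colim_{b \in B} H_{b}$ be a colimit in
  $\Fun(\cC,\cS)$ indexed by a space $B$. Then the maps $H_{b} \to H$
  are cartesian, and a transformation $H \to K$ is cartesian if and
  only if all the composites $H_{b} \to K$ are cartesian.
\end{lemma}
\begin{proof}
  There is a map from $H$ to the constant functor $B$ whose fibres
  are the $H_{b}$. Thus $H_{b} \to H$ is a base change of the map of
  constant functors $\{b\} \to B$, and so is cartesian. For a morphism
  $c \to d$ in $\cC$, the map $H(c) \to H(d) \times_{K(d)} K(c)$ lies
  over $B$, and its fibre at $b$ is
  $H_{b}(c) \to H_{b}(d) \times_{K(d)} K(c)$. This gives the second
  claim.
\end{proof}

\subsection{Analytic functors and monomials}\label{sec:monomials}

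\begin{defn}
  A functor $H \colon \cS^{X} \to \cS^{Y}$ is \emph{analytic} if it
  preserves sifted colimits and weakly contractible limits.
  Equivalently, each $H_{y} \colon \cS^{X} \to \cS$ is analytic.
\end{defn}

\begin{defn}
  Let $\Fam(X) \subseteq (\cS_{/X})^{\simeq}$ be the space of finite
  sets over $X$, whose points we write as families
  $\bx = (x_{i})_{i \in I}$. The functor corepresented by $\bx$ is
  \[ P_{\bx} \colon \cS^{X} \to \cS, \qquad
    P_{\bx}(A) \simeq \prod_{i \in I} A(x_{i}). \]
  We call such functors \emph{monomials}. By the Yoneda lemma,
  $\Fam(X)$ is also the space of monomials and natural equivalences
  between them. For $H \colon \cS^{X} \to \cS$, we let
  \[ \Cart(H) \subseteq (\Fun(\cS^{X},\cS)_{/H})^{\simeq} \]
  be the space of cartesian transformations from a monomial to $H$.
\end{defn}

The next result is a form of the description of analytic functors in
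\cite[\S 3]{GHK}.

\begin{propn}\label{propn:analytic}
  Let $H \colon \cS^{X} \to \cS$ be a functor.
  \begin{enumerate}[(i)]
  \item $H$ is analytic if and only if it is a colimit of monomials
    indexed by a space.
  \item Suppose $H$ is analytic, and consider a map of spaces
    $B \to \Cart(H)$, written $b \mapsto (P_{b} \to H)$. This map is
    an equivalence if and only if the induced transformation
    $\colim_{b \in B} P_{b} \to H$ is an equivalence.
  \end{enumerate}
\end{propn}
\begin{proof}
  Monomials are analytic, since finite products of spaces commute
  with limits and with sifted colimits. The colimit functor
  $\cS^{B} \simeq \cS_{/B} \to \cS$ is the projection from a slice, so
  it preserves and detects colimits and weakly contractible limits.
  Hence a colimit of monomials indexed by a space is analytic.

  Conversely, let $H$ be analytic. Then
  $H \simeq \colim_{b \in H(*)} H_{b}$, where $H_{b}(A)$ is the fibre
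  of $H(A) \to H(*)$ at $b$, and we claim that $H_{b}$ is a monomial.
  The lift of $H$ to $\cS_{/H(*)}$ is analytic and preserves the
  terminal object, so the same holds for $H_{b}$. As products are wide
  pullbacks over the terminal object, $H_{b}$ preserves all limits. It
  also preserves filtered colimits, and is therefore corepresented by
  some $E \in \cS_{/X}$ \cite[Proposition 5.5.2.7]{HTT}. Now $E$ is a
  sifted colimit of finite sets over $X$, and
  $H_{b} \simeq \Map(E,-)$ preserves this colimit, so the identity of
  $E$ factors through a finite set. A retract of a finite set is a
  finite set, which proves the claim and hence (i).

  For (ii), we first show that evaluation at $*$ is an equivalence
  $\Cart(H) \to H(*)$. Its fibre at $b$ is the space of monomials $P$
  with a map $\psi \colon P \to H_{b}$ whose composite with
  $H_{b} \to H$ is cartesian. By Lemma~\ref{lem:colim} and
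  Observation~\ref{obs:cart}(a), this condition means that $\psi$ is
  cartesian. Since $P(*) \simeq * \simeq H_{b}(*)$, it means that
  $\psi$ is an equivalence. As $H_{b}$ is a monomial, the fibre is
  contractible.

  Finally, $\colim_{b \in B} P_{b} \to H$ is cartesian by
  Lemma~\ref{lem:colim}. It is therefore an equivalence if and only if
  its component at $*$ is, and this component is the composite
  $B \to \Cart(H) \isoto H(*)$.
\end{proof}

\subsection{Analytic monads}\label{sec:anmnd}

As in \cite[\S 4.1]{Hau}, we describe monads by their monadic right
adjoints.

\begin{defn}
  Let $\cR$ be the opposite of the pullback of
  $\ev_{1} \colon \Fun([1],\LCat) \to \LCat$ along
  $\cS^{(-)} \colon \cS^{\op} \to \LCat$. An object of $\cR$ is thus a
  space $X$ with a functor $U \colon \cA \to \cS^{X}$, and a morphism
  $(f,G) \colon (Y,V) \to (X,U)$ is a map $f \colon Y \to X$ with a
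  commutative square
  \[
    \begin{tikzcd}
      \cA \arrow{r}{G} \arrow{d}[swap]{U} & \cB \arrow{d}{V} \\
      \cS^{X} \arrow{r}{f^{*}} & \cS^{Y}.
    \end{tikzcd}
  \]
  In other words,
  \begin{equation}\label{eq:mapR}
    \Map_{\cR}((Y,V),(X,U)) \simeq
    \Map(\cA,\cB) \times_{\Map(\cA,\cS^{Y})} \Map(Y,X).
  \end{equation}
\end{defn}

\begin{notation}\label{not:mate}
  If $U$ is a right adjoint, we write $F$ for its left adjoint, $\eta$
  and $\epsilon$ for the unit and counit, $T = UF$ for the monad, and
  $\mu = U\epsilon F$ for its multiplication. For $V$ we similarly use
  $F'$, $\eta'$ and $S = VF'$. A morphism $(f,G)$ between right
  adjoints has a mate $\beta \colon F'f^{*} \to GF$, characterized by
  $V\beta \circ \eta' f^{*} \simeq f^{*}\eta$. We put
  \[ \alpha := V\beta \colon Sf^{*} \to f^{*}T. \]
\end{notation}

\begin{defn}
  A monad $T$ on $\cS^{X}$ is \emph{analytic} if its endofunctor is
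  analytic and $\eta$ and $\mu$ are cartesian. The $\infty$-category
  $\AnMnd$ is the subcategory of $\cR$ whose objects are the monadic
  right adjoints with analytic monad, and whose morphisms are those
  for which $\alpha$ is cartesian. We often denote an object of
  $\AnMnd$ by its monad.
\end{defn}

We will use two standard facts about monadicity.

\begin{thm}[{\cite[Theorem 4.7.3.5 and Corollary 4.7.3.16]{HA}}]\label{thm:BB}
  \
  \begin{enumerate}[(i)]
  \item A conservative right adjoint $U \colon \cA \to \cC$ is monadic
    if $\cA$ has geometric realizations and $U$ preserves them.
  \item Let $U \colon \cA \to \cC$ and $V \colon \cB \to \cC$ be
    monadic, with monads $T$ and $S$. A functor $\cA \to \cB$ over
    $\cC$ is an equivalence if and only if the induced transformation
    $S \to T$ is an equivalence. \qed
  \end{enumerate}
\end{thm}

\subsection{Natural operations}\label{sec:natops}

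Throughout this subsection $U \colon \cA \to \cS^{X}$ is a right
adjoint.

\begin{defn}
  For $\bx \in \Fam(X)$ and $y \in X$, a \emph{natural operation} on
  $U$ from $\bx$ to $y$ is a transformation
  \[ \phi \colon P_{\bx}U = \prod_{i} U_{x_{i}} \to U_{y}. \]
  Its \emph{transpose} is
  \[ \widehat{\phi} := \phi F \circ P_{\bx}\eta \colon P_{\bx} \to T_{y}. \]
  Precomposition with $U$ is left adjoint to precomposition with $F$,
  so transposition is an equivalence
  \begin{equation}\label{eq:transpose}
    \Map(P_{\bx}U, U_{y}) \isoto \Map(P_{\bx}, T_{y}),
  \end{equation}
  natural in $\bx$, and $\phi \simeq U_{y}\epsilon \circ \widehat{\phi}U$.
\end{defn}

\begin{lemma}\label{lem:formulas}
  Let $\phi$ be a natural operation on $U$ from $\bx$ to $y$.
  \begin{enumerate}[(i)]
  \item We have $\phi F \simeq \mu_{y} \circ \widehat{\phi}T$.
  \item If $\psi_{i}$ is a natural operation from $\bw_{i}$ to $x_{i}$
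    for each $i$, then the transpose of $\phi \circ \prod_{i}\psi_{i}$
    is $\phi F \circ \prod_{i} \widehat{\psi}_{i}$.
  \item Let $(f,G) \colon (Y,V) \to (X,U)$ be a morphism between right
    adjoints, and $\theta$ a natural operation on $V$ from $\by$ to
    $z$. Then $\theta G$ is a natural operation on $U$ from $f\by$ to
    $fz$, and
    \[ \widehat{\theta G} \simeq \alpha_{z} \circ \widehat{\theta}f^{*}, \]
    naturally in the pair $(\by,\theta)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (i), precompose $\phi \simeq U_{y}\epsilon \circ \widehat{\phi}U$
  with $F$. Part (ii) is immediate from the definition. For (iii), we
  have $P_{\by}f^{*} \simeq P_{f\by}$, and the interchange law gives
  \[ V_{z}\beta \circ \theta F'f^{*} \circ P_{\by}\eta' f^{*}
    \simeq \theta GF \circ P_{\by}V\beta \circ P_{\by}\eta' f^{*}
    \simeq \theta GF \circ P_{f\by}\eta. \qedhere \]
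\end{proof}

\begin{defn}
  A natural operation $\phi$ is \emph{multilinear} if $\phi F$ is
  cartesian.
\end{defn}

\begin{lemma}\label{lem:multilinear}
  If $T$ is an analytic monad, then $\phi$ is multilinear if and only
  if $\widehat{\phi}$ is cartesian.
\end{lemma}
\begin{proof}
  We have $\widehat{\phi} = \phi F \circ \prod_{i}\eta_{x_{i}}$ and
  $\phi F \simeq \mu_{y} \circ \widehat{\phi}T$, where $\eta$ and
  $\mu$ are cartesian.
\end{proof}

\begin{example}
  Consider the monad $T(A) = \coprod_{k} A^{k}_{h\Sigma_{k}}$ for
  commutative monoids. By \eqref{eq:transpose} and the Yoneda lemma, a
  natural operation with inputs indexed by $I$ is a point of $T(I)$,
  that is, a map of finite sets $J \to I$. Its transpose is the
  composite $A^{I} \to A^{J} \to T(A)$, which is cartesian exactly
  when $J \to I$ is a bijection. So multilinearity does mean that each
  variable is used exactly once.
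\end{example}

\section{Analytic monads from $\infty$-operads}\label{sec:opdtomnd}

In this section we construct the functor $\fM$. We fix our conventions
for $\infty$-operads in \S\ref{sec:pinned}, compute free algebras in
\S\ref{sec:free}, and deduce in \S\ref{sec:functor} that their monads
are analytic.

\subsection{Pinned $\infty$-operads and their algebras}\label{sec:pinned}

\begin{notation}
  An \emph{$\infty$-operad} is a functor $\cO \to \xF_{*}$ to the
  category of finite pointed sets as in
  \cite[Definition 2.1.1.10]{HA}, and $\Opd$ is the $\infty$-category
  of these. We write $C_{\cO} := \cO_{\langle 1 \rangle}^{\simeq}$ for
  the space of \emph{colours}. An object $c$ over $I_{+}$ has inert
  maps $c \to c_{i}$ to its \emph{components} $c_{i} \in C_{\cO}$
  ($i \in I$), and these identify $\cO^{\simeq}$ with $\Fam(C_{\cO})$.

  The inert and active morphisms form a factorization system on $\cO$
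  \cite[Proposition 2.1.2.4]{HA}. We write $\Act(c)$ for the space of
  active morphisms with target $c$; when $c$ is a colour we call these
  \emph{operations}. The \emph{components} of a morphism $d \to c$ are
  the operations $d^{i} \to c_{i}$ obtained as the active parts of the
  composites $d \to c \to c_{i}$. By the axioms for an
  $\infty$-operad, a morphism over a given map in $\xF_{*}$ amounts to
  the family of its components. In particular:
  \begin{itemize}
  \item taking components is an equivalence
    $\Act(c) \isoto \prod_{i}\Act(c_{i})$;
  \item a morphism of $\infty$-operads that is $\pi_{0}$-surjective on
    colours is an equivalence if and only if it is an equivalence on
    the spaces of operations with any given inputs and output.
  \end{itemize}
\end{notation}

For an $\infty$-category $\cE$ with finite products, let
$\Alg_{\cO}(\cE) \subseteq \Fun(\cO,\cE)$ be the full subcategory of
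functors $M$ for which the maps $M(c) \to \prod_{i} M(c_{i})$ are
equivalences. These are the algebras for the cartesian product:

\begin{thm}[{\cite[Propositions 2.4.1.5 and 2.4.1.7]{HA}}]\label{thm:cartopd}
  There is an $\infty$-operad $\cE^{\times}$ with a functor
  $\cE^{\times} \to \cE$, composition with which identifies the
  $\infty$-category of morphisms of $\infty$-operads
  $\cO \to \cE^{\times}$ with $\Alg_{\cO}(\cE)$, for every $\cO$. The
  colours of $\cE^{\times}$ are the objects of $\cE$, its operations
  are the maps $\prod_{i} e_{i} \to e$, and they are composed by taking
  products and composites in $\cE$. \qed
\end{thm}

\begin{defn}
  A \emph{pinned $\infty$-operad} is a pair $(\cO,p)$ where
  $p \colon X \to C_{\cO}$ is a $\pi_{0}$-surjective map of spaces.
  These form a full subcategory $\POpd$ of
  $\Opd \times_{\cS} \Fun([1],\cS)$, so that for $q \colon Y \to C_{\cO}$
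  and $p \colon X \to C_{\cP}$ we have
  \begin{equation}\label{eq:mapP}
    \Map_{\POpd}((\cO,q),(\cP,p)) \simeq
    \Map_{\Opd}(\cO,\cP) \times_{\Map(Y,C_{\cP})} \Map(Y,X).
  \end{equation}
  Restriction of algebras defines a functor
  $\fM \colon \POpd \to \cR$, which takes $(\cO,p)$ to the restriction
  functor $U \colon \Alg_{\cO}(\cS) \to \cS^{X}$ along $p$.
\end{defn}

\begin{notation}
  For a pinned $\infty$-operad $(\cO,p)$ and $y \in X$ we put
  \[ \Ops_{\cO}(y) := \Fam(X) \times_{\Fam(C_{\cO})} \Act(py). \]
  This is the space of pairs $(\bx,\phi)$, with $\phi$ an operation
  from $p\bx$ to $py$. As $p$ is surjective, every operation of $\cO$
  is equivalent to one of this form. The action of $\phi$ on algebras
  is a natural operation on $U$ from $\bx$ to $y$, which we also
  denote by $\phi$.
\end{notation}

\subsection{Free algebras}\label{sec:free}

The following formula is a case of the results of
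\cite[\S 3.1.3]{HA}. The proof we give, by ordinary Kan extensions, is
essentially that of \cite[\S 8]{CH}.

\begin{propn}\label{propn:free}
  For a pinned $\infty$-operad $(\cO,p)$, the functor
  $U \colon \Alg_{\cO}(\cS) \to \cS^{X}$ is monadic. If $T$ is its
  monad, then the transposes $\widehat{\phi}$ give an equivalence
  \[ \colim_{(\bx,\phi) \in \Ops_{\cO}(y)} P_{\bx} \isoto T_{y} \]
  for every $y \in X$.
\end{propn}
\begin{proof}
  Suppose first that $p$ is the identity of $C = C_{\cO}$. Let
  $j \colon \cO^{\xint} \to \cO$ be the subcategory of inert
  morphisms, and $\iota \colon C \to \cO^{\xint}$ the full subcategory
  of colours. The inert maps from $c$ to colours form the discrete set
  of maps $c \to c_{i}$, so right Kan extension along $\iota$ is given
  by $(\iota_{*}A)(c) \simeq \prod_{i}A(c_{i})$. For an algebra $M$ we
  thus have $j^{*}M \simeq \iota_{*}UM$. Since $\iota_{*}$ is fully
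  faithful, the left Kan extension $FA := j_{!}\iota_{*}A$ satisfies
  \[ \Map(FA,M) \simeq \Map(\iota_{*}A, \iota_{*}UM) \simeq \Map(A,UM). \]
  To see that $F$ is left adjoint to $U$, it remains to check that
  $FA$ is an algebra.

  The inclusion of $\Act(c)$ in $\cO^{\xint} \times_{\cO} \cO_{/c}$ has
  a left adjoint, given by inert--active factorization, and is
  therefore cofinal. Hence
  \begin{equation}\label{eq:free}
    (FA)(c) \simeq \colim_{(d \to c) \in \Act(c)} \prod_{k} A(d_{k}).
  \end{equation}
  The map $(FA)(c) \to \prod_{i}(FA)(c_{i})$ lies over the equivalence
  $\Act(c) \to \prod_{i}\Act(c_{i})$. On the fibre at $d \to c$ it is
  the map $(\iota_{*}A)(d) \to \prod_{i}(\iota_{*}A)(d^{i})$, which is
  an equivalence because the components of $d$ are partitioned among
  the $d^{i}$. So $FA$ is an algebra. When $c$ is a colour, the
  structure map of the term of \eqref{eq:free} indexed by
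  $\phi \colon d \to c$ is
  \[ \prod_{k}A(d_{k}) \xrightarrow{\ \prod \eta\ } \prod_{k}(FA)(d_{k})
    \simeq (FA)(d) \xrightarrow{\ \phi\ } (FA)(c), \]
  which is $\widehat{\phi}$. This proves the formula when $p = \id$.

  For general $p$, the left adjoint is $Fp_{!}$, where $(p_{!}A)(c)$
  is the colimit of $A$ over the fibre of $p$ at $c$. Since products
  of spaces distribute over colimits, $\prod_{k}(p_{!}A)(d_{k})$ is the
  colimit of $P_{\bx}(A)$ over the fibre of $\Fam(X) \to \Fam(C)$ at
  $d$, with structure maps induced by the unit $A \to p^{*}p_{!}A$.
  Substituting this into \eqref{eq:free} gives the formula in general.

  Finally, $U$ is conservative because $p$ is surjective. Algebras are
  closed under sifted colimits in $\Fun(\cO,\cS)$, so $U$ preserves
  these, and it is monadic by Theorem~\ref{thm:BB}(i).
\end{proof}

\subsection{The monad of an $\infty$-operad}\label{sec:functor}

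\begin{propn}\label{propn:opdanalytic}
  The monad $T$ of a pinned $\infty$-operad $(\cO,p)$ is analytic, and
  every operation of $\cO$ acts by a multilinear operation.
\end{propn}
\begin{proof}
  The functor $T$ is analytic by Propositions~\ref{propn:free}
  and~\ref{propn:analytic}(i). By Lemma~\ref{lem:colim}, the transpose
  of every operation of $\cO$ is cartesian. In particular
  $\eta_{y} = \widehat{\id}_{y}$ is cartesian.

  Let $(\bx,\phi) \in \Ops_{\cO}(y)$. The source of $\phi F$ is
  \[ \prod_{i} T_{x_{i}} \simeq
    \colim_{(\bw_{i},\psi_{i})_{i} \in \prod_{i}\Ops_{\cO}(x_{i})}
    \ \prod_{i} P_{\bw_{i}}. \]
  By Lemma~\ref{lem:formulas}(ii), the restriction of $\phi F$ to a
  term of this colimit is the transpose of the composite of $\phi$
  with the $\psi_{i}$. This composite is an operation of $\cO$, so the
  restriction is cartesian. Hence $\phi F$ is cartesian by
  Lemma~\ref{lem:colim}.

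  Lastly, the source of $\mu_{y}$ is
  $T_{y}T \simeq \colim_{(\bx,\phi)} P_{\bx}T$, and by
  Lemma~\ref{lem:formulas}(i) the restriction of $\mu_{y}$ to the term
  indexed by $(\bx,\phi)$ is $\phi F$. So $\mu_{y}$ is cartesian, again
  by Lemma~\ref{lem:colim}.
\end{proof}

\begin{propn}\label{propn:morphisms}
  Let $(\cO, q \colon Y \to C_{\cO})$ be a pinned $\infty$-operad, $T$
  an analytic monad on $\cS^{X}$, and $(f,G) \colon \fM(\cO,q) \to T$
  a morphism in $\cR$.
  \begin{enumerate}[(i)]
  \item For $z \in Y$, the transformation $\alpha_{z}$ is the map
    \[ \colim_{(\by,\theta) \in \Ops_{\cO}(z)} P_{f\by} \to T_{fz} \]
    induced by the transposes $\widehat{\theta G}$.
  \item $(f,G)$ is a morphism in $\AnMnd$ if and only if $\theta G$ is
    multilinear for every operation $\theta$ of $\cO$.
  \end{enumerate}
\end{propn}
\begin{proof}
  Part (i) is Proposition~\ref{propn:free} combined with
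  Lemma~\ref{lem:formulas}(iii). Part (ii) follows from (i) by
  Lemmas~\ref{lem:colim} and~\ref{lem:multilinear}.
\end{proof}

\begin{cor}\label{cor:functor}
  The functor $\fM \colon \POpd \to \cR$ factors through $\AnMnd$.
\end{cor}
\begin{proof}
  For objects this is Propositions~\ref{propn:free}
  and~\ref{propn:opdanalytic}. If $G$ is restriction along a morphism
  $g$ of pinned $\infty$-operads, then $\theta G$ is the action of the
  operation $g(\theta)$. This is multilinear by
  Proposition~\ref{propn:opdanalytic}, so
  Proposition~\ref{propn:morphisms}(ii) applies.
\end{proof}

\section{$\infty$-operads from analytic monads}\label{sec:mndtoopd}

We now go in the other direction, defining the $\infty$-operad
$\cO_{T}$ in \S\ref{sec:OT} and proving the main theorems in
\S\ref{sec:proof}. Fix an analytic monad $T$, with monadic right
adjoint $U \colon \cA \to \cS^{X}$. We put $\cE := \Fun(\cA,\cS)$, and
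form $\cE^{\times}$ in a universe in which $\cE$ is small.

\subsection{The $\infty$-operad of multilinear operations}\label{sec:OT}

\begin{defn}
  Let $\cO_{T} \subseteq \cE^{\times}$ consist of
  \begin{itemize}
  \item the objects each of whose components is equivalent to $U_{x}$
    for some $x \in X$,
  \item the morphisms between these each of whose components $\phi$ is
    multilinear, meaning that $\phi F$ is cartesian.
  \end{itemize}
  Let $u \colon X \to \cE^{\simeq}$ be the map $x \mapsto U_{x}$.
\end{defn}

\begin{lemma}\label{lem:OT}
  The pair $(\cO_{T},u)$ is a pinned $\infty$-operad, whose inert
  morphisms are those that are inert in $\cE^{\times}$. For $y \in X$,
  transposition gives an equivalence
  \[ \Ops_{\cO_{T}}(y) \isoto \Cart(T_{y}). \]
\end{lemma}
\begin{proof}
  By Observation~\ref{obs:cart}, the morphisms $\phi$ of $\cE$ for
  which $\phi F$ is cartesian include the equivalences and are closed
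  under products and composition. Thus $\cO_{T}$ is a subcategory of
  $\cE^{\times}$. It contains every inert morphism $c \to c'$ with
  $c \in \cO_{T}$, since the components of such a morphism are
  equivalences. This morphism is still cocartesian in $\cO_{T}$,
  because any $c' \to d$ has the same components as the composite
  $c \to d$. The other axioms for an $\infty$-operad are inherited
  from $\cE^{\times}$, as membership in $\cO_{T}$ is tested on
  components.

  The space of colours of $\cO_{T}$ is the union of the connected
  components of $\cE^{\simeq}$ that meet the image of $u$, so $u$ is a
  pinning. The operations from $u\bx$ to $uy$ are the multilinear
  natural operations from $\bx$ to $y$. By \eqref{eq:transpose} and
  Lemma~\ref{lem:multilinear}, transposition identifies these with the
  cartesian transformations $P_{\bx} \to T_{y}$, naturally in $\bx$.
  This gives the stated equivalence. It also shows that $\cO_{T}$ is
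  essentially small, since $\Map(P_{\bx},T_{y}) \simeq T_{y}(\bx)$ is
  a small space.
\end{proof}

\subsection{The equivalence}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
  Let $(\cO, q \colon Y \to C_{\cO})$ be a pinned $\infty$-operad.
  Products in $\cE$ are computed pointwise, so a functor
  $\cA \to \Alg_{\cO}(\cS)$ is the same thing as an $\cO$-algebra in
  $\cE$. By \eqref{eq:mapR} and Theorem~\ref{thm:cartopd} we therefore
  have equivalences
  \begin{align*}
    \Map_{\cR}(\fM(\cO,q), T)
    & \simeq \Map(\cA,\Alg_{\cO}(\cS)) \times_{\Map(\cA,\cS^{Y})} \Map(Y,X) \\
    & \simeq \Alg_{\cO}(\cE)^{\simeq} \times_{\Map(Y,\cE)} \Map(Y,X) \\
    & \simeq \Map(\cO,\cE^{\times}) \times_{\Map(Y,\cE)} \Map(Y,X),
  \end{align*}
  natural in $(\cO,q)$, where $\Map(\cO,\cE^{\times})$ is the space of
  morphisms of $\infty$-operads. They take $(f,G)$ to a pair $(f,g)$
  where $g \colon \cO \to \cE^{\times}$ comes with an equivalence
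  $gq \simeq uf$ and is given on operations by $g(\theta) = \theta G$.

  Since $q$ is surjective, $g$ takes all colours of $\cO$ to colours
  of $\cO_{T}$. Hence $g$ factors through the subcategory $\cO_{T}$ if
  and only if every $\theta G$ is multilinear. By
  Proposition~\ref{propn:morphisms}(ii), this happens if and only if
  $(f,G)$ lies in $\AnMnd$. Restricting to these connected components
  and using \eqref{eq:mapP}, we get the natural equivalence
  \[ \Map_{\AnMnd}(\fM(\cO,q), T) \simeq
    \Map_{\POpd}((\cO,q), (\cO_{T},u)). \]

  It remains to show that $(f,G)$ is invertible if and only if
  $(f,g)$ is. Either condition implies that $f$ is an equivalence, so
  we may assume that $Y = X$ and $f = \id$. Then $g \colon \cO \to \cO_{T}$
  is surjective on colours. It is therefore an equivalence if and only
  if for every $y \in X$ the map
  \[ \Ops_{\cO}(y) \xrightarrow{\ g\ } \Ops_{\cO_{T}}(y) \simeq \Cart(T_{y}),
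    \qquad (\bx,\theta) \mapsto \widehat{\theta G}, \]
  is an equivalence: this map lies over $\Fam(X)$, and its fibres are
  the maps on spaces of operations. By
  Proposition~\ref{propn:analytic}(ii), it is an equivalence if and
  only if the induced transformation
  \[ \colim_{(\bx,\theta) \in \Ops_{\cO}(y)} P_{\bx} \to T_{y} \]
  is one. This transformation is $\alpha_{y}$, by
  Proposition~\ref{propn:morphisms}(i). So $g$ is an equivalence if and
  only if $\alpha$ is, and by Theorem~\ref{thm:BB}(ii) this holds if
  and only if $G$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The functor $\fM \colon \POpd \to \AnMnd$ was constructed in
  Corollary~\ref{cor:functor}. By Theorem~\ref{thm:univ} it has a right
  adjoint, given on objects by $T \mapsto (\cO_{T},u)$. The components
  of the unit and counit correspond to identity morphisms under the
  adjunction, so they are invertible by the second part of the same
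  theorem.
\end{proof}

\begin{remark}
  The $\infty$-category $\Opd$ is the full subcategory of $\POpd$
  where the pinning is an equivalence, and we can read off the
  corresponding monads. The functor $U_{x}$ is corepresented by the
  free algebra $F(x)$ on the one-element family $x$. By the Yoneda
  lemma, $u$ is thus an equivalence onto the colours of $\cO_{T}$
  exactly when the map $X \to \cA^{\simeq}$, $x \mapsto F(x)$, is a
  monomorphism of spaces. So $\Opd$ is equivalent to the full
  subcategory of $\AnMnd$ spanned by the monads with this property;
  compare the complete monads of \cite[\S 15]{CH} and
  \cite[\S 5.3]{Hau}.
\end{remark}

\end{document}
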